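# Exact Nash equilibria of random graphical games in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how hard it is to find a Nash equilibrium of a graphical game with random payoff tables. In the worst case the problem is PPAD-hard on graphs of degree three, and random games on sparse graphs typically have no pure equilibrium. We show that, for independent Gaussian payoffs, an exact mixed equilibrium can be found efficiently once the number of actions is large compared with the connectivity of the graph.

For every $c>0$ and every sufficiently large *constant* number of actions, we give a polynomial-time algorithm that with high probability finds an exact equilibrium of the random game on $G(n,c/n)$. The same holds for random regular graphs. On an *arbitrary* graph of bounded degree, polylogarithmically many actions suffice for an algorithm with running time $n^{1+o(1)}$. In the equilibrium it finds, the players who randomize form an induced matching. These results carry the conclusion of Bárány, Vempala and Vetta, that random two-player games are easy, over to networks.

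## 1. Introduction

Nash equilibrium is a credible prediction for a large network of agents only if it can be found with reasonable effort. The standard model for such networks is the *graphical game* of Kearns, Littman and Singh [12], in which the players are the vertices of a graph and each payoff depends only on a player and its neighbors. For worst-case payoffs, finding an equilibrium is PPAD-hard even when all degrees are at most three [9]. It remains so when a small constant error is allowed [10, 17].

This raises the question of whether typical games are easier. For two players, Bárány, Vempala and Vetta [2] showed that they are: a random game with many actions is likely to have an equilibrium with very small supports, which exhaustive search finds. For networks, Daskalakis, Dimakis and Mossel [8] studied the simplest candidates, the pure equilibria, and related their existence to the connectivity of the graph. For sparse graphs their answer is negative. Random games on $G(n,c/n)$, or on a large connected graph of bounded degree, have no pure equilibrium with high probability. Their model has two actions, but their local obstructions exist for any fixed number of actions.

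The equilibria of sparse random games are therefore mixed. This paper describes some of them and shows how to compute them.

### 1.1. The model

For a graph $G=(V,E)$ on $n$ vertices, let $\mathcal N(v)$ be the set of neighbors of $v$. For $U\subseteq V$, let $\partial U$ be the set of vertices outside $U$ that have a neighbor in $U$. We write $|x|$ for the Euclidean norm of a vector. "With high probability" means with probability tending to one as $n\to\infty$.

**Definition 1.1 (Random game).** In the *random game on $G$ with $k$ actions*, every player $v\in V$ has action set $[k]=\{1,\dots,k\}$ and a payoff table $u_v:[k]\times[k]^{\mathcal N(v)}\to\mathbb R$. All entries of all tables are independent standard Gaussians. If $G$ is random, it is drawn first.

A *strategy* is a probability vector on $[k]$. A *Nash equilibrium* assigns a strategy to every player so that each action used with positive probability maximizes that player's expected payoff. A player *mixes* if it uses more than one action.

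**Remark 1.2 (Model of computation).** Since payoffs are real numbers, we count arithmetic operations and comparisons at unit cost. All outputs are exact. Equilibria of games with three or more players need not be rational functions of the payoffs. We therefore allow a probability to be given as a rational function of a specified real root of an explicit univariate polynomial.

### 1.2. Discussion

**Freezing the players.** Our approach is to order many players, called *walls*, to play action 1 without looking at their payoffs. If the walls are the neighbors of a maximal induced matching, the rest of the game splits into independent one-player and two-player games. However, each wall is in best response only with probability $1/k$.

We overcome this by using the *multiplicity* of equilibria. A random two-player game has so many mixed equilibria that one of them makes action 1 a best response for all adjacent walls at once. There is no such surplus among pure equilibria, whose expected number is one on every graph [8].

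**Methodological challenges.** The expected number of equilibria of a random two-player game is known to be large [14]. We need equilibria that satisfy many side conditions, and we need them with overwhelming probability. We obtain this from a second moment calculation for supports of logarithmic size, followed by a concentration argument.

A second difficulty appears when $k$ is constant. The construction then fails at a positive fraction of the vertices, and the regions where it fails must be solved by brute force. We have no control over the strategies this produces, so the walls around such a region must be satisfiable against *every* strategy inside it. We show that a wall assisted by two pairs has this property.

### 1.3. Outline of main results

**Equilibria on random graphs.** Our first result allows the number of actions to stay fixed as the network grows.

**Theorem 1.3 (Sparse random graphs).** *For every $c>0$ there is $k_0(c)$ such that the following holds for each fixed $k\ge k_0(c)$. A randomized algorithm, running in time polynomial in $n$, finds an exact Nash equilibrium of the random game on $G(n,c/n)$ with high probability. In this equilibrium the mixing players span connected components of size $O(\ln n)$.*

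*The same holds for the uniformly random $d$-regular graph, for every $d\ge3$ and each fixed $k\ge k_0(d)$.*

The proof uses only three properties of the graph. Call a vertex a *leaf* if it has degree one. Call it *branching* if at least three of its neighbors are not leaves.

**Definition 1.4 (Treelike graphs).** Let $L\ge1$. A graph on $n$ vertices is *$L$-treelike* if every connected set $U$ with $|U|\le(\ln n)^3$ satisfies the following.

- (T1) $\sum_{v\in U}\deg v\le L(|U|+\ln n)$.
- (T2) If $|U|\ge L\ln n$, then $U$ contains at least $|U|/L$ branching vertices.
- (T3) If $|U|\ge L\ln n$, then $U$ spans at most $(1+\frac1{16L})|U|$ edges.

**Theorem 1.5 (Treelike graphs).** *For every $L$ there is $k_0(L)$ such that, for each fixed $k\ge k_0(L)$, the conclusion of Theorem 1.3 holds on every sequence of $L$-treelike graphs.*

**General graphs.** If the number of actions grows slowly with $n$, a bound on the degrees is all that we need.

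**Theorem 1.6 (Arbitrary graphs).** *There is an absolute constant $k_0$ with the following property. Let $G$ be any graph on $n$ vertices with maximum degree $\Delta\ge1$, and let $k\ge\max(k_0,\Delta^{100})$. With probability at least*
$$1-n\exp(-k^{4/5}),$$
*a deterministic algorithm finds an exact Nash equilibrium of the random game on $G$ in time $n\,k^{O(\Delta\ln k)}$. The mixing players form an induced matching, and each of them uses $\lceil2\Delta\ln k\rceil$ actions.*

For bounded $\Delta$ and $k\ge(2\ln n)^{5/4}$, the failure probability is at most $1/n$. The running time is $n^{1+o(1)}$ when $k$ is polylogarithmic, and is polynomial in $n$ up to $k=\exp(\sqrt{\ln n})$. It is always quasi-polynomial in the size of the game.

These theorems have limits. We have not optimized the constants $k_0$, which are very large, and the exponent of the running time in Theorem 1.3 depends on $c$ and $k$. We do not settle the two-action model of [8], non-Gaussian payoffs, or constant $k$ on arbitrary graphs of bounded degree.

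### 1.4. Related work

The closest works are [2] and [8]. Our model is that of [8], with Gaussian payoffs and more actions. From [2] we take the description of the supports of a two-player equilibrium as facets of random polytopes. McLennan and Berg [14] determined the exponential growth rate of the expected number of equilibria of a random two-player game. Collevecchio, Lugosi, Vetta and Zhang [7] gave an expected polynomial-time algorithm for random two-player win-lose games in a wide range of parameters. In contrast, randomly perturbed worst-case two-player games remain hard [6].

For graphical games, efficient algorithms are known for approximate equilibria on bounded-degree trees [12] and for exact equilibria on paths [11]. Yau [19] gave a quasi-polynomial approximation scheme for smooth polymatrix games on random graphs of at least polylogarithmic degree. Pei, Cao and Zhang [16] showed that pure equilibria are absent in another class of games on sparse random networks. We know of no earlier polynomial-time algorithm for exact equilibria of random games on supercritical random graphs or on general graphs of bounded degree.

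Two techniques come from probabilistic combinatorics. Concentrating the size of a largest disjoint family goes back to Bollobás [5]. Confining the failures of a construction to components of logarithmic size, which are then solved by brute force, goes back to Beck [4].

## 2. Random graphs

### 2.1. A single edge

Throughout the paper,
$$s=\lceil2\Delta\ln k\rceil,\qquad \delta=\exp(-k^{4/5}).$$

Let players $a$ and $b$ have independent standard Gaussian $k\times k$ payoff matrices $A$ and $B$. When they use strategies $x$ and $y$, their payoff vectors are $Ay$ and $Bx$. An equilibrium $(x,y)$ with supports $S,T$ is *basic* if $|S|=|T|=s$ and the submatrices $A_{S,T}$ and $B_{T,S}$ are invertible. In that case $y\propto A_{S,T}^{-1}\mathbf 1$ and $x\propto B_{T,S}^{-1}\mathbf 1$. All basic equilibria can therefore be listed by examining at most $k^{2s}$ pairs of supports.

An *observer* is a further player with $k$ actions and an independent standard Gaussian table. The table is indexed by the observer's own action and by the action of $a$, of $b$, or of both. Observers do not affect $a$ or $b$. Contracting the table with $x/|x|$, with $y/|y|$, or with both, gives a vector $g\in\mathbb R^k$. The observer is *content* at $(x,y)$ if $g_1\ge g_l+1$ for all $l\ge2$.

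**Lemma 2.1.** *There is an absolute constant $k_0$ such that the following holds for $k\ge k_0$ and $1\le\Delta\le k^{1/100}$. Suppose there are at most $2\Delta$ observers. With probability at least $1-\delta$, there are at least $k^{4/5}$ basic equilibria at which all observers are content, and whose supports are pairwise disjoint for each of $a$ and $b$.*

In a graphical game the observers are neighbors $w$ of the edge $ab$. Suppose that $\deg w\le\Delta$, and that the neighbors of $w$ other than $a,b$ use strategies that are fixed independently of the table of $w$. Averaging that table over these strategies and rescaling gives the table of an observer. If this observer is content, then action 1 beats every other action of $w$ by at least
$$\prod_{v\in\mathcal N(w)}|x_v|\ \ge\ k^{-\Delta},\tag{1}$$
where $x_v$ is the strategy of $v$.

We use two known inequalities.

*Gaussian hypercontractivity* [15, Section 11.1]. Let $(g_l,g'_l)$ be independent bivariate Gaussian pairs with standard marginals and correlations in $[0,\rho]$, where $\rho\le1$. For every Borel set $F$,
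$$\mathbb P(g\in F,\ g'\in F)\le\mathbb P(g\in F)^{2/(1+\rho)}.\tag{2}$$

*Self-bounding functions* [13]. Let $Y\ge0$ be a function of independent random variables. Suppose that for each index $e$ there is a function $Y_e$, not depending on variable $e$, such that $0\le Y-Y_e\le1$ and $\sum_e(Y-Y_e)\le\alpha Y$. Then for $t>0$,
$$\mathbb P(Y\le\mathbb EY-t)\le\exp\Big(-\frac{t^2}{2\alpha\,\mathbb EY+2t/3}\Big).\tag{3}$$

**Proof of Lemma 2.1.** The letter $C$ denotes absolute constants, and $k$ is large. Note that $s\le k^{0.011}$ and $e^s\ge k^{2\Delta}$.

Let $h$ be the number that a standard Gaussian exceeds with probability $s/k$. The usual tail bounds give $h\to\infty$ as $k\to\infty$, uniformly in $\Delta$, and
$$h^2\le2\ln k,\qquad e^{-h^2/2}\ge\sqrt{2\pi}\,hs/k.\tag{4}$$

For $T\subseteq[k]$ of size $s$, let $\mathcal U_T$ be the set of unit vectors supported on $T$ whose coordinates on $T$ lie in $[\frac1{2\sqrt s},\frac2{\sqrt s}]$. Then
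$$0\le\langle\eta,\eta'\rangle\le4|T\cap T'|/s\qquad(\eta\in\mathcal U_T,\ \eta'\in\mathcal U_{T'}).\tag{5}$$
For sets $S,T$ of size $s$, let $F_A(S,T)$ be the event that $A_{S,T}$ is invertible and, for some $\eta\in\mathcal U_T$ and $t\in[h,h+1/h]$,
$$(A\eta)_l=t\ \ (l\in S),\qquad(A\eta)_l\le h\ \ (l\notin S).$$
Define $F_B(T,S)$ in the same way. If both events hold, rescaling the two unit vectors gives a basic equilibrium with supports $S,T$. Call $(S,T)$ *successful* if, in addition, all observers are content at this equilibrium.

Let $p=\mathbb P(F_A(S,T))$. Let $q_i$ be the probability that two independent uniform $s$-subsets of $[k]$ share exactly $i$ elements. For $|S\cap S'|=i$ and $|T\cap T'|=j$, put
$$\pi(i,j)=q_i\,\mathbb P\big(F_A(S,T)\cap F_A(S',T')\big)/p^2.$$
The following estimate is proved in the Appendix.

**Lemma 2.2.** *(a) For all $i,j$, we have $\pi(i,j)\le C^sh^{-i}$.*

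*(b) For $i,j\le s/200$, we have $\pi(i,j)\le Csh^2\,(Cs^2k^{-0.96})^i$.*

At fixed strategies, an observer's vector $g$ is standard Gaussian. The observer is content if $g_1\ge\sqrt{2\ln k}+1$ and all other coordinates are at most $\sqrt{2\ln k}$. This has probability at least $k^{-2}$. So the probability $\sigma$ that all observers are content satisfies $\sigma\ge k^{-4\Delta}\ge e^{-2s}$.

Now take two pairs of supports with overlaps $i,j$, and condition on $A,B$ such that the four corresponding events hold. By (5), the observers' vectors at the two equilibria have coordinatewise correlations between $0$ and $\rho=\min(1,4(i+j)/s)$. By (2), all observers are content at both equilibria with probability at most
$$\sigma^{2-2\rho}\le\sigma^2e^{16(i+j)}.$$

Let $X$ be the number of successful pairs, so that $\mathbb EX=\binom ks^2p^2\sigma$. Say that $(S,T)$ and $(S',T')$ *overlap* if $(i,j)\neq(0,0)$. Let $X_2$ count the ordered choices of two overlapping successful pairs, which may be equal. Since $A$ and $B$ are independent,
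$$\frac{\mathbb EX_2}{(\mathbb EX)^2}\le\sum_{(i,j)\ne(0,0)}\pi(i,j)\,\pi(j,i)\,e^{16(i+j)}.$$
By Lemma 2.2(b), the terms with $i+j\le s/200$ sum to at most $Cs^4h^4k^{-0.96}\le k^{-0.91}$. By Lemma 2.2(a), the other terms sum to at most $C^sh^{-s/200}\le e^{-s}\le k^{-2}$, because $h\to\infty$. The ratio is therefore at most $k^{-0.9}$.

Let $Y$ be the largest size of a family of successful pairs no two of which overlap. Turán's theorem, applied to the overlap graph, gives $X^2\le YX_2$. By the Cauchy–Schwarz inequality,
$$\mathbb EY\ge(\mathbb EX)^2/\mathbb EX_2\ge k^{0.9}.$$

Finally, regard $Y$ as a function of the following independent vectors in $\mathbb R^k$: the columns of $A$, the columns of $B$, and each observer's payoff vector against each action, or pair of actions, of the players it observes. The success of $(S,T)$ depends on at most $2s+2\Delta s^2\le s^3$ of these vectors. Pairs that do not overlap depend on disjoint sets of vectors.

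Let $Y_e$ be defined like $Y$, but using only pairs that do not involve vector $e$. Then $0\le Y-Y_e\le1$. Moreover $Y_e=Y$ unless $e$ is involved in a fixed optimal family. Hence (3) applies with $\alpha=s^3$, and
$$\mathbb P(Y\le\mathbb EY/2)\le\exp\big(-k^{0.9}/(10s^3)\big)\le\delta.$$
Since $\mathbb EY/2\ge k^{4/5}$, the lemma follows. ∎

### 2.2. Pairs and forks

For the rest of Section 2, fix an $L$-treelike graph and set $\Delta=\lceil72L^2\rceil$. A vertex is *light* if its degree is at most $\Delta$, and *heavy* otherwise. We take $k$ large in terms of $L$.

A *pair* is the vertex set $Q=\{a,b\}$ of an edge. A *fork* is a set $Q=\{a,b,a',b'\}$, together with a *pivot* $w\in\partial Q$ and a *root* $r\in\mathcal N(w)\setminus(Q\cup\partial Q)$, such that:

- $Q$ spans exactly the two disjoint edges $ab$ and $a'b'$;
- $\mathcal N(w)\cap Q=\{a,a'\}$;
- no vertex of $\partial Q\setminus\{w\}$ is adjacent to $r$, and none has neighbors in both $\{a,b\}$ and $\{a',b'\}$.

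A *unit* is a pair or fork $Q$ for which all vertices of $Q\cup\partial Q$ are light. We always let the vertices of $\partial Q$ play action 1, so each edge of $Q$ carries a Gaussian two-player game.

An *environment* of $Q$ assigns strategies to the vertices at distance two from $Q$. Each of these strategies must use at most $s$ actions, except that the root of a fork may use any strategy. A *solution* for an environment is a basic equilibrium on each edge of $Q$ that makes action 1 a best response for every vertex of $\partial Q$.

A *grid environment* is one in which all probabilities are multiples of $k^{-\Delta-3}$. The unit $Q$ is *reliable* if:

- all payoffs of the players in $\partial Q$ have absolute value at most $k$; and
- every grid environment has a solution in which, for every vertex of $\partial Q$, action 1 beats all other actions by at least $k^{-\Delta}$.

Reliability depends only on the tables of $Q\cup\partial Q$. For fixed $k$ and $L$ it can be tested in constant time.

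**Lemma 2.3.** *A reliable unit has a solution for every environment. Each unit is reliable with probability at least $1-\exp(-k^{3/4})$.*

**Proof.** Any strategy can be rounded to the grid without enlarging its support, with $\ell^1$ error at most $k^{-\Delta-2}$. Rounding an environment changes each expected payoff of a vertex in $\partial Q$ by at most $\Delta k^{-\Delta-1}<k^{-\Delta}/2$. It does not change the games on the edges of $Q$. This proves the first assertion.

The bound on the payoffs fails with probability at most $4\Delta k^{\Delta+1}e^{-k^2/2}$. There are at most $4\Delta^2$ vertices at distance two from $Q$. So, leaving aside the root, there are $\exp(O((\ln k)^2))$ grid environments, with constants depending on $\Delta$. For a pair, the second assertion now follows from Lemma 2.1, inequality (1) and a union bound.

For a fork, fix the grid environment except at the root. Let $\mathcal M$ be the set of basic equilibria of $ab$ at which all its observers other than $w$ are content. Define $\mathcal M'$ similarly for $a'b'$. By the definition of a fork, each set is determined without reference to the strategies on the other edge, the strategy of the root, or the table of $w$.

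Let $q(\mathcal M)$ be the conditional probability, given $\mathcal M$, that a new independent observer of $a$ is content at no member of $\mathcal M$. Lemma 2.1 gives $\mathbb Eq(\mathcal M)\le\delta$. By Markov's inequality, and by Lemma 2.1 applied to $a'b'$, the following hold with probability at least $1-\sqrt\delta-\delta$:

- $q(\mathcal M)\le\sqrt\delta$;
- $\mathcal M'$ has $m\ge k^{4/5}$ members in which the strategies $x'_1,\dots,x'_m$ of $a'$ have disjoint supports.

Condition on all tables except that of $w$, and suppose that these two properties hold. Fix a grid strategy for the root. For each $l\le m$, average the table of $w$ over $x'_l$ and over the strategies of its neighbors other than $a,a'$. After rescaling we obtain $m$ observers of $a$. They are independent, because they use disjoint parts of the table of $w$.

If the $l$th observer is content at some member of $\mathcal M$, then that member and the $l$th member of $\mathcal M'$ form a solution with the required margin. The probability that this happens for no $l$ is
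$$q(\mathcal M)^m\le\exp(-k^{8/5}/2).$$
The root has only $\exp(O(k\ln k))$ grid strategies. Hence the probability that some grid environment has no solution with the required margin is at most
$$e^{O((\ln k)^2)}\Big(\sqrt\delta+\delta+e^{O(k\ln k)-k^{8/5}/2}\Big).$$
This proves the second assertion for large $k$. ∎

### 2.3. The core

Call a vertex *bad* if it is heavy or belongs to the set $Q$ of an unreliable unit. We build the *core* $K$ from the empty set by applying the following rules, one at a time, until none applies.

- (R1) Add a bad vertex.
- (R2) Add a connected set $P\subseteq V\setminus K$ with $|P|\le8$, provided that the edges inside $P$ and the edges from $P$ to $K$ together number more than $|P|$.
- (R3) Add a vertex of $\partial K$ that is not branching.

**Lemma 2.4.** *If $k\ge k_0(L)$, then with high probability every connected component of the core has fewer than $L\ln n$ vertices.*

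**Proof.** Suppose not, and consider the first step at which a component $U$ has size $m\ge L\ln n$. By (T1), all degrees are at most $L(1+\ln n)$. The step therefore merges $O(\ln n)$ components, and $m\le(\ln n)^3$ for large $n$.

Every step adds a connected set, so each step so far took place either entirely inside $U$ or entirely outside it. Suppose that $U$ was built using (R1) $j_1$ times and (R2) $j_2$ times. Rule (R2) adds more edges than vertices, and (R3) adds at least as many edges as vertices. So $U$ spans at least $m-j_1+j_2$ edges, and (T3) gives $j_2\le j_1+m/(16L)$.

Only (R1) and (R2) add branching vertices. Hence (T2) gives
$$m/L\le j_1+8j_2\le9j_1+m/(2L),$$
and $U$ contains at least $m/(18L)$ bad vertices. The degree sum of $U$ is at most $2Lm$, so at most $2Lm/\Delta\le m/(36L)$ of its vertices are heavy. Thus $U$ contains at least $m/(36L)$ vertices that are light and bad.

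We show that no such set is likely to exist. There is a constant $\Lambda=\Lambda(\Delta)$ such that each light vertex lies in at most $\Lambda$ units, its badness depends on at most $\Lambda$ tables, and each table affects the badness of at most $\Lambda$ light vertices. Among any $t$ light vertices we can therefore choose at least $t/\Lambda^2$ whose badness depends on disjoint sets of tables.

There are at most $n2^{2Lm}$ connected sets with degree sum at most $2Lm$. Indeed, such a set is specified by a starting vertex and one bit for each neighbor examined in a breadth-first search. By Lemma 2.3, the probability that a set $U$ as above exists is at most
$$\sum_{m\ge L\ln n}n\,2^{2Lm}\,2^m\big(\Lambda e^{-k^{3/4}}\big)^{m/(36L\Lambda^2)}.$$
For $k\ge k_0(L)$ this is at most $\sum_{m\ge\ln n}ne^{-2m}=o(1)$. ∎

**Lemma 2.5.** *Every $w\in\partial K$ is the pivot of a reliable fork $Q_w$, disjoint from $K\cup\partial K$, whose root is the only core vertex at distance two from $Q_w$. These forks are pairwise disjoint and nonadjacent.*

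**Proof.** Let the *depth* of a vertex be its distance from $K$. Give each vertex of depth between 1 and 4 a *parent*, which is a neighbor of smaller depth.

Suppose that some edge, not contained in $K$, has both ends at depth at most 4 and is not a parent edge. Follow the parent paths from its two ends, and let $P$ be the set of vertices outside $K$ on these paths. Then $P$ is connected and $|P|\le8$. Its $|P|$ parent edges and the extra edge show that (R2) applies, a contradiction.

So the vertices of depth between 1 and 4 induce a forest with one tree for each $w\in\partial K$, and the only edge from this tree to $K$ joins $w$ to its parent $r$.

Since (R3) does not apply, $w$ is branching. It therefore has two children $a,a'$ that are not leaves of $G$, and these have children $b,b'$. The set $Q_w=\{a,b,a',b'\}$ and its boundary lie in the tree of $w$. It follows that $Q_w$ is a fork with pivot $w$ and root $r$, that $r$ is the only core vertex at distance two from it, and that different forks are disjoint and nonadjacent. All bad vertices lie in $K$, so $Q_w$ is a unit and is reliable. ∎

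### 2.4. Assembling the equilibrium

**Proof of Theorem 1.5.** Test all units for reliability, construct the core, and choose the forks of Lemma 2.5. This takes polynomial time. We may assume the conclusion of Lemma 2.4.

Let $V_1$ be the union of the core and the sets $Q_w$. Choose a maximal induced matching in the graph on $V\setminus(V_1\cup\partial V_1)$. Its pairs and their boundaries avoid $K$, so they are reliable units. Let $V_2$ be the union of $V_1$ and these pairs, and call the vertices of $\partial V_2$ *walls*. By maximality, the remaining vertices form an independent set $I$, all of whose neighbors are walls.

Start with every player using action 1, and proceed as follows.

1. Each player in $I$ switches to a pure best response.
2. One at a time, each pair of the matching adopts a solution for its current environment.
3. Each component of the core adopts a Nash equilibrium of the game in which its outside neighbors play action 1.
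4. One at a time, each fork adopts a solution for its current environment.

Only core players ever use more than $s$ actions, and only from step 3 onward. So, by Lemma 2.5, the strategies met in steps 2 and 4 are valid environments. The solutions exist by Lemma 2.3, and each is found in constant time by listing basic equilibria.

The walls never change their action. Hence the players in $I$, in the units and in the core all end in best response. Now consider a wall $w$. It is adjacent to some chosen unit, since a wall adjacent to the core is a pivot. When the last unit adjacent to $w$ is processed, action 1 becomes a best response for $w$. No neighbor of $w$ changes afterward: if $w$ has a neighbor in the core, this last unit is processed in step 4. The final profile is therefore a Nash equilibrium. Its mixing players lie in core components or on single edges, separated by walls.

It remains to carry out step 3 in polynomial time. Let $U$ be a core component. By (T1), $\sum_{v\in U}\deg v=O(\ln n)$, so its tables have polynomial size. Enumerate the at most $2^{k|U|}=n^{O(1)}$ choices of supports.

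For each choice, eliminate one probability per player. The indifference conditions then form a square polynomial system. The product of its degrees is at most
$$\prod_{v\in U}(1+\deg v)^k\le\exp\Big(k\sum_{v\in U}\deg v\Big)=n^{O(1)}.$$
Adding constants to the payoffs of individual actions shifts these equations by arbitrary constants. By Sard's theorem and Fubini's theorem, almost surely every real solution of every such system is nonsingular.

We use the following result of Safey El Din and Schost [18, Proposition 5]. Over a field of characteristic zero, a randomized algorithm computes, with probability at least $7/8$, a univariate rational parametrization of all nonsingular solutions of a square system. Its number of field operations is polynomial in the number of variables, the cost of evaluating the system, and the product of the degrees.

Given such a parametrization, univariate sign determination [3, Chapter 10] decides in polynomial time which real roots satisfy all the equilibrium conditions. By Nash's theorem some choice of supports succeeds. Repeating the computation $O(\ln n)$ times solves all components with high probability. ∎

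**Proof of Theorem 1.3.** Combine Theorem 1.5 with the next lemma, which is proved in the Appendix. ∎

**Lemma 2.6.** *For every $c>0$ there is $L$ such that $G(n,c/n)$ is $L$-treelike with high probability. For every $d\ge3$, the random $d$-regular graph is $d$-treelike with high probability.*

## 3. Deterministic graphs

On an arbitrary graph we cannot count on finding forks. When $\delta\ll1/n$, however, no core is needed, and it suffices to expose the tables in a suitable order.

**Proof of Theorem 1.6.** Greedily choose a maximal induced matching, with pairs $Q_1,\dots,Q_m$. Call the vertices of $\partial(Q_1\cup\dots\cup Q_m)$ walls, and let them play action 1. The remaining vertices form an independent set $I$ whose neighbors are all walls. Let these vertices play pure best responses.

Assign each wall to the adjacent pair of largest index. Let $W_i$ be the set of walls assigned to $Q_i$, so that $|W_i|\le2\Delta$.

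For $i=1,\dots,m$, list the basic equilibria of the game on $Q_i$. Choose the first one that makes action 1 a best response for every wall in $W_i$. This condition is well defined, because all neighbors of these walls outside $Q_i$ already have their final strategies.

The choices made before step $i$ depend only on the tables of $I$ and of $Q_j\cup W_j$ for $j<i$. The tables of $Q_i\cup W_i$ are independent of them. Conditionally on the past, Lemma 2.1 therefore applies with observers $W_i$, and step $i$ fails with probability at most $\delta$.

With probability at least $1-n\delta$ no step fails, and then every player is in best response. Each step examines at most $k^{2s}$ pairs of supports, at a cost of $k^{O(\Delta)}$ each. This gives the stated running time. ∎

**Remark 3.1.** Suppose that $k\ge\max(k_0,\Delta^{100})$ is fixed, and let a pair that fails adopt any equilibrium of its own two-player game. Then, on every graph of maximum degree $\Delta$, the procedure runs in linear time. Each player ends in exact best response with probability at least $1-\exp(-k^{4/5})$.

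## Appendix: Omitted proofs

### Proof of Lemma 2.2

We use the Kac–Rice formula [1, Theorem 6.2]. Let $Z$ be a $C^1$ Gaussian field from an open subset of $\mathbb R^N$ to $\mathbb R^N$, with every $Z(z)$ nondegenerate. Suppose that $y$ is almost surely a regular value of $Z$. Then the expected number of solutions of $Z(z)=y$ in a Borel set is the integral over that set of
$$p_{Z(z)}(y)\;\mathbb E\big[\,|\det Z'(z)|\ \big|\ Z(z)=y\big],$$
where $p_{Z(z)}$ is the density of $Z(z)$. Our fields are linear and almost surely invertible, so this expression is the density of the unique solution.

**One pair of supports.** Let $M=A_{S,T}$, and write $z=M^{-1}\mathbf 1=\eta/t$ with $|\eta|=1$ and $t>0$. Let $\varphi$ be the standard Gaussian density. Let $D_j$ be the expected absolute determinant of a standard Gaussian $j\times j$ matrix.

For fixed $z$, the density of $Mz$ at $\mathbf 1$ is $(t\varphi(t))^s$. Given $Mz=\mathbf 1$, write $M$ in an orthonormal basis starting with $\eta$. Its first column is $t\mathbf 1$ and its other columns are standard Gaussian. So its expected absolute determinant is $t\sqrt s\,D_{s-1}$.

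Since $dz=t^{-s-1}\,dt\,d\eta$, the density of $(t,\eta)$ is proportional to $\varphi(t)^s$. Thus $\eta$ is uniform on the sphere, and $t$ is independent of it with density $\sqrt{2s/\pi}\,e^{-st^2/2}$.

A Gaussian vector with all coordinates in $[1,2]$ has its direction in $\mathcal U_T$. Hence $\mathcal U_T$ covers at least a fraction $8^{-s}$ of the sphere. The rows outside $S$ satisfy their inequalities with probability $(1-s/k)^{k-s}\ge e^{-s}$. Therefore
$$p\ge e^{-s}p_0,\qquad p_0:=\mathbb P\big(\eta\in\mathcal U_T,\ t\in[h,h+1/h]\big)\ge8^{-s}h^{-1}e^{-s(h^2+3)/2}.\tag{6}$$
Together with (4) and $\binom ks\ge(k/s)^s$, this gives
$$\binom ks\,p\ge(h/C)^s.\tag{7}$$

We also record that
$$q_i\le\binom si(s/k)^i,\qquad D_{s-1}^2\ge(s-2)!.\tag{8}$$
The first is a union bound. For the second, let $\chi_l$ be the norm of a standard Gaussian vector in $\mathbb R^l$. Then $D_j=\prod_{l\le j}\mathbb E\chi_l$ and $\mathbb E\chi_l\,\mathbb E\chi_{l+1}=l$. So $D_j^2=(j-1)!\,\mathbb E\chi_1\,\mathbb E\chi_j\ge(j-1)!$ for $j\ge2$.

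If $i\ge s-3$, part (a) follows at once from (7):
$$\pi(i,j)\le\frac{q_i}p=\frac{\binom si\binom{k-s}{s-i}}{\binom ks\,p}\le k^6(C/h)^s\le(e^3C)^sh^{-i}.$$
From now on assume that $i\le s-4$.

**Two pairs of supports.** Let $M'=A_{S',T'}$, with corresponding $t',\eta'$. Regard $\eta\in\mathcal U_T$ and $\eta'\in\mathcal U_{T'}$ as vectors in $\mathbb R^k$, and set
$$\rho=\langle\eta,\eta'\rangle,\qquad\tau=\sqrt{1-\rho^2}.$$
We may ignore the case $\rho=1$. It requires $T=T'$, and it requires two rows of $S'\setminus S$ to have equal inner products with $\eta$, which has probability zero.

Apply the Kac–Rice formula to $(z,z')\mapsto(Mz,M'z')$ on the set where $z$ and $z'$ are linearly independent. Let $R$ be the ratio of the joint density of $(t,\eta,t',\eta')$ to the product of the two marginal densities. Then
$$R=\Big(\frac{\varphi_\rho(t,t')}{\varphi(t)\varphi(t')}\Big)^{i}\cdot\frac{\mathbb E\big[\,|\det M\det M'|\ \big|\ M\eta=t\mathbf 1,\ M'\eta'=t'\mathbf 1\big]}{tt's\,D_{s-1}^2},$$
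where $\varphi_\rho$ is the bivariate Gaussian density with standard marginals and correlation $\rho$. We bound $R$ for $t,t'\in[h,h+1/h]$.

Since $t^2+t'^2-2\rho tt'\ge(1-\rho)(t^2+t'^2)$ and $t^2,t'^2\le h^2+3$,
$$\frac{\varphi_\rho(t,t')}{\varphi(t)\varphi(t')}\le\frac1\tau\exp\Big(\frac{(h^2+3)\rho}{1+\rho}\Big).$$

For the determinants, choose an orthonormal basis $\eta,e_2,\dots,e_s$ of $\mathbb R^T$ in which $e_3,\dots,e_s$ are orthogonal to $\eta'$. Write $M$ in this basis, under the conditioning above. Its first column is $t\mathbf 1$. Its last $s-2$ columns are standard Gaussian and independent of the second. Each entry of the second column has variance at most 1, and its mean has absolute value at most $|t'-\rho t|/\tau\le2h/\tau$. Hence the conditional expectation of $(\det M)^2$ is at most
$$t^2s\cdot\frac{5sh^2}{\tau^2}\cdot(s-2)!.$$
The same bound holds for $M'$, with $t'$ in place of $t$. By the Cauchy–Schwarz inequality and (8),
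$$R\le5sh^2\,\tau^{-(i+2)}\exp\Big(\frac{i(h^2+3)\rho}{1+\rho}\Big).\tag{9}$$

**Part (a).** We have $\rho/(1+\rho)\le1/2$, and (4) gives $e^{(h^2+3)/2}\le2k/(hs)$. Dropping the inequalities on the other rows and using (6) and (9), we obtain
$$\frac{\mathbb P(F_A(S,T)\cap F_A(S',T'))}{p^2}\le e^{2s}\cdot5sh^2\Big(\frac{2k}{hs}\Big)^i\,\mathbb E\,\tau^{-(s-2)}.$$
The last expectation is over independent uniform $\eta\in\mathcal U_T$ and $\eta'\in\mathcal U_{T'}$.

Let $\bar\eta$ be the restriction of $\eta$ to $T'$. Then
$$\tau^2\ge1-\rho=|\eta-\eta'|^2/2\ge|\bar\eta-\eta'|^2/2.$$
By Newton's shell theorem, for any point $x\in\mathbb R^s$ the average of $|x-\eta'|^{-(s-2)}$ over the whole unit sphere is at most 1. Hence $\mathbb E\tau^{-(s-2)}\le2^{s/2}8^s$. Multiplying by $q_i\le2^s(s/k)^i$ gives $\pi(i,j)\le C^sh^{-i}$.

**Part (b).** Here $\rho\le1/50$ by (5). So (9) and (4) give $R\le Csh^2(Ck^{0.04})^i$.

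The rows outside $S\cup S'$ are independent of $M$ and $M'$, and there are at least $k-2s$ of them. By (2), such a row has inner product above $h$ with both $\eta$ and $\eta'$ with probability at most $(s/k)^{2/(1+\rho)}\le1/k$. So all these rows satisfy both of their inequalities with probability at most
$$\Big(1-\frac{2s-1}k\Big)^{k-2s}\le e^{2-2s}.$$
By (6), the joint probability of the two events is at most $Csh^2(Ck^{0.04})^ip^2$. Multiplying by $q_i\le(s^2/k)^i$ proves (b). ∎

### Proof of Lemma 2.6

We begin with $G(n,c/n)$. The expected number of its subtrees on $m$ vertices is
$$\binom nm m^{m-2}(c/n)^{m-1}\le(n/c)(ec)^m.\tag{10}$$

**Property (T1).** Given such a tree, the number of further edges touching it is dominated by $\mathrm{Bin}(mn,c/n)$. It exceeds $z$ with probability at most $e^{2cm-z}$. Take $z$ to be a large multiple of $m+\ln n$, multiply by (10), and sum over $m$. This shows that, with high probability, (T1) holds for all connected sets with some constant $L_1=L_1(c)$.

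**Property (T3).** Fix $\varepsilon>0$ and let $\ln n\le m\le(\ln n)^3$. The vertices of a given tree span at least $\varepsilon m$ further edges with probability at most $(cm^2/n)^{\varepsilon m}$. Multiplying by (10) and summing over $m$ gives $o(1)$. So (T3) holds with high probability for every fixed $L$.

**Property (T2).** We first claim that, for some $\beta=\beta(c)>0$, the following holds with high probability. Every connected set $U'$ of size $m\in[10\ln n,(\ln n)^3]$ that contains no leaf of $G$ has more than $\beta m$ branching vertices.

Suppose that $U'$ violates the claim. Choose a set $H\subseteq U'$ of size $g=\lfloor\beta m\rfloor$ containing its branching vertices, and choose a spanning tree of $U'$. Every vertex of $U'\setminus H$ has degree at most two in the tree. If it has degree two, then all its neighbors outside $U'$ are leaves of $G$.

Fix $U'$, $H$ and the tree, and suppose that $j$ vertices of $U'\setminus H$ have tree degree two. Let $Z$ count their neighbors outside $U'$. This variable is binomial with mean $cj+o(1)$, and it exceeds $n^{1/3}$ with probability at most $e^{-n^{1/3}}$. Given $Z\le n^{1/3}$, all these neighbors are leaves with probability at most
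$$(1-c/n)^{Z(n-m-Z)}\le(1+o(1))e^{-cZ}.$$
Averaging over $Z$ bounds the probability of this condition by $2\theta^j$, where $\theta=\exp(-c(1-e^{-c}))$. The condition is independent of the tree edges. Note that
$$c\theta=ce^{-c}\exp(ce^{-c})\le e^{-1+1/e}<0.54.$$

There are $(m-2)!/\prod_v(d_v-1)!$ trees with degree sequence $(d_v)$. So for any $x>0$, the sum of $\theta^j$ over the admissible trees is
$$(m-2)!\,[y^{m-2}]\,(1+\theta y)^{m-g}e^{gy}\ \le\ m!\,x^2(\theta+1/x)^me^{gx}.$$
Take $x=20c$, and then take $\beta$ so small that $\binom mg e^{gx}\le1.1^m$. The expected number of violating sets of size $m$ is at most
$$\frac{2nx^2}c\,(1.1)^m(c\theta+c/x)^m\le\frac{2nx^2}c\,(0.65)^m.$$
Summing over $m\ge10\ln n$ proves the claim.

Now let $U$ be connected with $L\ln n\le|U|\le(\ln n)^3$, and let $U'$ be obtained from $U$ by deleting the leaves of $G$. Then $U'$ is connected, and every deleted vertex is adjacent to it. By (T1), $|U|\le(L_1+1)(|U'|+\ln n)$. If $L\ge20(L_1+1)$, it follows that
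$$|U'|\ge\frac{|U|}{2(L_1+1)}\ge10\ln n.$$
The claim then gives (T2), provided also that $L\ge2(L_1+1)/\beta$.

**Regular graphs.** In a $d$-regular graph with $d\ge3$, properties (T1) and (T2) hold with $L=d$. In the configuration model, a given set of $m\le(\ln n)^3$ vertices spans at least $(1+\varepsilon)m$ edges with probability at most $2^{dm}(2m/n)^{(1+\varepsilon)m}$. Multiplying by $\binom nm\le(en/m)^m$ and summing over $\ln n\le m\le(\ln n)^3$ gives $o(1)$. The configuration model is simple with probability bounded away from zero, so (T3) follows. ∎
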